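\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Mahler class of real numbers of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski and Bugeaud proved that an irrational number whose expansion in an integer base has linear complexity is a Liouville number, an $S$-number or a $T$-number. We rule out the $T$-numbers whenever the expansion has infinitely many continuous eigenvalues. This determines the Mahler class of the non-Liouville numbers given by Toeplitz words of linear complexity or by codings of irrational rotations. No functional equation is assumed. We also prove an optimal multiplicity estimate for power series of linear complexity, with no hypothesis on eigenvalues.
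\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a transcendental real number and $d\geq1$. \emph{Mahler's exponent} $w_d(\xi)$ is the supremum of the real numbers $w$ for which
\[
|P(\xi)|<H(P)^{-w}
\]
holds for infinitely many $P\in\Z[y]$ of degree at most $d$, where $H(P)$ is the largest modulus of a coefficient. One always has $w_d(\xi)\geq d$. The number $\xi$ is an \emph{$S$-number} if $w_d(\xi)/d$ is bounded, and a \emph{$T$-number} if this quotient is finite for each $d$ but unbounded. It is a Liouville number if $w_1(\xi)=\infty$. Almost all numbers are $S$-numbers, but it is usually hard to show that a given number is one (see \cite{Bu04}).

Let $\bu=u_0u_1\cdots$ be a word over $\{0,\dots,b-1\}$, where $b\geq2$, and put
\[
\xi_{\bu,b}=\sum_{k\geq0}u_kb^{-k}.
\]
The word has \emph{linear complexity} if the number $p(n)$ of its factors of length $n$ is $O(n)$. In 2007, Adamczewski and Bugeaud \cite{AB07} showed that $\xi_{\bu,b}$ is then rational or transcendental. In 2011, they proved \cite{AB11} that if it is neither rational nor a Liouville number, then
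\[
w_d(\xi_{\bu,b})\leq(2d)^{C(\log 3d)(\log\log 3d)}.
\]
So it is an $S$- or a $T$-number, and the problem is to decide which. For automatic words the answer is predicted by a conjecture of Becker. Further measures based on the Subspace Theorem are given in \cite{Ng26}.

More is known when the generating series satisfies a Mahler equation. In 1980, Galochkin \cite{Ga80} obtained $S$-numbers from equations of order one. In 2026, following work of Bell, Bugeaud and Coons \cite{BBC15}, Adamczewski and Faverjon \cite{AF26} bounded $w_d$ by a polynomial in $d$ for equations of any order. These methods apply to countably many words. In this paper we obtain the linear bound without a functional equation.

\subsection{The main result}
Call $\theta\in\mathbb{R}/\Z$ a \emph{continuous eigenvalue} of $\bu$ if for every $\delta>0$ there is an $n$ such that $\|(k-k')\theta\|<\delta$ whenever the same factor of length $n$ occurs at the positions $k$ and $k'$. By uniform continuity, every continuous eigenfunction of the subshift generated by $\bu$ gives such a $\theta$.

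\begin{theorem}\label{T1}
Suppose that $\bu$ has linear complexity and infinitely many continuous eigenvalues. Then $\xi_{\bu,b}$ is a Liouville number or an $S$-number.
\end{theorem}

For power series the eigenvalues are not needed.

\begin{theorem}\label{T2}
Let $\bu$ be a word of linear complexity over a finite subset of $\C$, and $f(z)=\sum u_kz^k$. Suppose that $\ord_0(f-F)/(1+\deg F)$ is bounded above for $F\in\C(z)$. Then there is a constant $C$ such that, for all nonzero $P\in\C[z,y]$,
\[
\ord_0P(z,f(z))\leq C(1+\deg_zP)(1+\deg_yP).
\]
\end{theorem}

\begin{remark}
By linear algebra, Theorem \ref{T2} is optimal up to the value of $C$. For multiplicity estimates that rest on a Mahler equation, see \cite{Ni96}.
\end{remark}

\begin{remark}
The eigenvalues are used once, in the last paragraph of the proof of Theorem \ref{T1}. We have not been able to remove this hypothesis. So the theorem does not cover weakly mixing words, nor all automatic words.
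\end{remark}

\subsection{Toeplitz words and codings of rotations}
A word is a \emph{Toeplitz word} if for each $k$ there is an $s\geq1$ with $u_{k+is}=u_k$ for all $i\geq0$. A \emph{coding of an irrational rotation} is a word $u_k=\chi(x+k\theta)$, where $\theta$ is irrational and $\chi$ is a nonconstant function on $\mathbb{R}/\Z$ which is constant on each of finitely many half-open arcs covering the circle. Sturmian words are the simplest case. Here the number of arcs and their endpoints are arbitrary.

\begin{corollary}
Let $\bu$ be a nonperiodic Toeplitz word of linear complexity, or a coding of an irrational rotation. Then $\xi_{\bu,b}$ is a Liouville number or an $S$-number.
\end{corollary}

\begin{proof}
A nonperiodic Toeplitz subshift has an infinite odometer as a factor \cite{Do05}. A coding by $c$ arcs has $p(n)\leq cn$. Let $1/q$ be the least period of $\chi$. If the codings of $x_n$ and $x_n'$ share $n$ letters, then by equidistribution every limit point of $x_n-x_n'$ is a period of $\chi$. Hence all multiples of $q\theta$ are continuous eigenvalues. In both cases Theorem \ref{T1} applies.
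\end{proof}

Section 2 contains notation and three elementary lemmas. In Section 3 we show that an algebraic function cannot have many periodic approximants of a certain shape, and we deduce Theorem \ref{T2}. Holomorphic motions were used for moving targets by Yamanoi \cite{Ya13}. We combine them with the similarity principle \cite{Ve62} and with the idea behind Szeg\H{o}'s theorem on series with finitely many distinct coefficients \cite{Sz22}. In Section 4 we pass from numbers to functions and prove Theorem \ref{T1}. The auxiliary polynomial there is a graded Pad\'e approximant in the manner of Chudnovsky \cite{Ch84}; see also \cite{FR}.

\section{Preliminaries}

We use the following notation.

\begin{itemize}
\item $c$ is an integer with $p(n)\leq cn$ for all $n\geq1$. For a word $\by$ we write $\by(z)=\sum y_kz^k$. We call $\by$ \emph{$n$-admissible} if its factors of length $n+1$ are factors of $\bu$.

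\item $Y$ is a compact Riemann surface. For $F\in\C(Y)$, $(F)_\infty$ is the divisor of poles and $\deg F$ is its degree.

\item For nonzero $P\in\C(Y)[y]$, $o_x(P)$ is the least order at $x\in Y$ of a coefficient, and $h(P)=-\sum_xo_x(P)$. This height is nonnegative and additive on products.

\item When $P$ is given, the \emph{contact} $\ct_x(F)$ is the largest of $0$ and the numbers $\ord_x(F-\beta)$, where $\beta$ runs over the Puiseux roots of $P$ at $x$.

\item The \emph{length} of a polynomial is the sum of the moduli of its coefficients. We write $t^+=\max(t,0)$ and normalize $dd^c$ by $dd^c\log|z|=\delta_0$.
\end{itemize}

Fix $n$. For each factor $w$ of length $n$ choose one right extension which is a factor, taking one with a period at most $n/2$ if possible. Call the other factors of length $n+1$ \emph{marked}, and list them as $e_1,\dots,e_r$. Thus $r=p(n+1)-p(n)$. Every interval $[m,2m)$ with $m$ a positive integer contains an $n$ with $r\leq2c$. We only use such $n$, and we pad with zero terms so that $r=2c$.

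Let $\widehat w$ be the word obtained from $w$ by always following the chosen extension. It is $n$-admissible and eventually periodic, with preperiod plus period at most $p(n)$. Let $w_0$ be the prefix of $\bu$ of length $n$. Writing $e_i=wx=x'w'$ with letters $x,x'$, put
\[
a_0(z)=\widehat{w_0}(z),\qquad a_i(z)=(x'\widehat{w'})(z)-\widehat w(z).
\]
Let $a=(a_1,\dots,a_r)$. For a word $\by$, let $R(\by)$ be the vector whose $i$-th entry is $\sum z^k$, summed over the positions $k$ at which $e_i$ occurs in $\by$.

\begin{lemma}\label{L1}
If $\by$ is $n$-admissible and begins with $w$, then $\by(z)=\widehat w(z)+R(\by)\cdot a$. Two occurrences of the same marked word are more than $n/2$ apart.
\end{lemma}

\begin{proof}
Let $w^{(k)}$ be the factor of length $n$ of $\by$ at $k$. The series of the words $y_0\cdots y_{k-1}\widehat{w^{(k)}}$ tend to $\by(z)$. From $k$ to $k+1$ they increase by $z^ka_i$ if $e_i$ occurs at $k$, and they do not change if no marked word occurs there. By the theorem of Fine and Wilf, a word of length $n$ has at most one right extension with a period at most $n/2$. So no marked word has such a period.
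\end{proof}

\begin{lemma}\label{L2}
For each $t\geq1$ there are integers $t\leq s\leq m\leq(3c+2)t$ and a word $\by$ which has period $s$ from position $m-s$ on and shares its first $m+t$ letters with $\bu$. If $t\geq n$, then $\by$ is $n$-admissible. The $i$-th entry of $(1-z^s)R(\by)$ is then a sum of at most $4m/n+2$ terms $z^k$ or $-z^{k+s}$ of degree at most $m$, where $e_i$ occurs at $k$ in $\bu$.
\end{lemma}

\begin{proof}
Some factor of length $3t$ occurs at two positions $k_0<k_1\leq3ct$. If $k_1-k_0\geq t$, take $s=k_1-k_0$. Otherwise take for $s$ a multiple of $k_1-k_0$ in $[t,2t)$. The same factor of length $t$ occurs at $k_0$ and at $m=k_0+s$, which gives $\by$. The rest follows from periodicity and Lemma \ref{L1}.
\end{proof}

\begin{lemma}\label{L3}
Let $P\in\C(Y)[y]$ be squarefree of degree $e\geq1$. There is an effective divisor $\mathfrak d$ of degree $(2e-1)h(P)$ outside which the roots of $P$ are finite and distinct. If $\pi\geq0$ and $\ord_xF\geq-\pi$, then
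\[
\ct_x(F)\geq\ord_xP(F)-o_x(P)-\mathfrak d_x-e\pi.
\]
\end{lemma}

\begin{proof}
Scale $P$ so that $o_x(P)=0$, and let $\mathfrak d_x$ be the order of the resultant of $P$ and $P'=\partial_yP$. The resultant is homogeneous of degree $2e-1$, which gives $\deg\mathfrak d$. It equals $UP+VP'$ with $U,V$ integral at $x$ and of degree less than $e$. So $P(F)$ or $P'(F)$ has order at most $\mathfrak d_x+e\pi$. In the first case there is nothing to prove. In the second, use $P'(F)/P(F)=\sum_\beta1/(F-\beta)$.
\end{proof}

\section{Periodic approximants of algebraic functions}

The aim of this section is Proposition \ref{P1}. We begin with the analytic tool, Lemma \ref{L4}.

Let $P$ be squarefree, with $0$ and $1$ among its roots. Let $\Sigma\subset Y$ be a finite set containing the support of $\mathfrak d$, such that $Y^\circ=Y\setminus\Sigma$ is hyperbolic. Denote its hyperbolic metric by $\rho$ and its universal cover by $\mathbb D$. A \emph{motion} is a family of holomorphic functions on $\mathbb D$, called \emph{leaves}, whose graphs partition $\mathbb D\times\C$ and which includes the roots of $P$. By S\l odkowski's theorem \cite{Sl91}, every family with disjoint graphs that includes the roots extends to a motion.

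The Schwarz lemma for $\C\setminus\{0,1\}$ says that a holomorphic function $t$ on $\mathbb D$ which omits $0$ and $1$ satisfies
\begin{equation}\label{schwarz}
|dt|\leq C|t|\bigl(1+\bigl|\log|t|\bigr|\bigr)\rho.
\end{equation}
For $F\in\C(Y)$ and $x\in Y^\circ$ not a pole of $F$, put
\[
U_F(x)=\log\sup\frac{|dF-d\gamma|}{\rho}(x).
\]
Here the supremum is over all motions, and $\gamma$ is the leaf that takes the value $F(x)$ at a lift of $x$. This function is upper semicontinuous, by the theorems of Montel, Hurwitz and S\l odkowski.

\begin{lemma}\label{L4}
If $F$ is not a root of $P$, there is an integrable function $\sigma_F$ on $Y$ which, on $Y^\circ$ and away from the poles of $F$, is upper semicontinuous with $|\sigma_F-U_F|\leq C$, and which satisfies
\[
dd^c\sigma_F\geq\sum_{x\in\Sigma}\ct_x(F)\delta_x-2(F)_\infty-C\rho^2\quad\text{on }Y.
\]
The constant $C$ is absolute.
\end{lemma}

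If $F$ is a root, we put $\sigma_F=U_F=-\infty$. The upper bounds proved below are then trivial.

\begin{proof}
Fix a motion. Let $v(\tau,y)$ be the derivative at $\tau\in\mathbb D$ of the leaf through $(\tau,y)$, and $\omega=F'-v(\tau,F)$. The map from the fibre over $0$ to the fibre over $\tau$ is quasiconformal, and its Beltrami coefficient $\mu_\tau$ is holomorphic in $\tau$ \cite{BR86}.

Suppose first that the motion is smooth. By the Schwarz--Pick lemma,
\[
|v_{\bar y}|=|\partial_\tau\mu|/(1-|\mu|^2)\leq\rho.
\]
Since $v$ is holomorphic along leaves, $v_{\bar\tau}+v_{\bar y}\bar v=0$. Hence $\bar\partial\omega=-v_{\bar y}\bar\omega=\vartheta\omega$ with $|\vartheta|\leq\rho$.

Cover $\mathbb D$ by hyperbolic balls of radius $1$ with bounded overlap, and take a partition of unity $(\chi_i)$ with uniformly bounded first and second derivatives. On each ball the Cauchy transform gives $\psi_i$ with $\bar\partial\psi_i=\vartheta$, uniformly bounded and uniformly H\"older. The functions $\omega e^{-\psi_i}$ and $\psi_i-\psi_j$ are holomorphic, away from the poles of $F$. So $\psi=\sum\chi_i\psi_i$ is bounded, and
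\[
dd^c\bigl(\log(|\omega|/\rho)-\re\psi\bigr)\geq-C\rho^2.
\]
This argument did not use that the roots are leaves. For a general motion, truncate and mollify $\mu_\tau$ and solve the Beltrami equation \cite{AhB60}. The resulting $\omega$ converge locally uniformly, and so does a subsequence of the $\psi$. Thus the inequality holds for every motion.

Let $\sigma_F$ be the largest upper semicontinuous function with $\sigma_F\leq U_F+C$ and $dd^c\sigma_F\geq-C\rho^2$ away from the poles. It descends to $Y^\circ$, and we have just shown that $\sigma_F\geq U_F-C$.

It remains to treat the removed points. Let $\beta,\beta_1$ be two roots. Applying \eqref{schwarz} to $t=(\gamma-\beta)/(\beta_1-\beta)$ at a point where $\gamma=F$, we get
\[
|dF-d\gamma|\leq|d(F-\beta)|+|F-\beta|\Bigl(|d\log(\beta_1-\beta)|+C\bigl(1+\bigl|\log|t|\bigr|\bigr)\rho\Bigr).
\]
In a coordinate $\tau$ at $x\in\Sigma$ we have $\rho\asymp1/(|\tau|\log(1/|\tau|))$. Hence
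\[
U_F\leq\ord_x(F-\beta)\log|\tau|+o(\log(1/|\tau|)).
\]
So the mass of $dd^c\sigma_F$ at $x$ is at least $\ord_x(F-\beta)$ for every root $\beta$, including $\beta=0$. At a pole of order $k$ in $Y^\circ$, the same estimate gives a mass at least $-k-1\geq-2k$.
\end{proof}

From now on $N_j=\exp(2^j)$.

\begin{proposition}\label{P1}
Let $r,c_1\geq1$ and $\eps=1/c_1$. There are integers $L$ and $J_0$ with the following property. Let $J\geq J_0$ and $\ell\geq1$, and let $j$ range over $J\leq j<J+L$. Let $z\in\C(Y)$ have degree $\nu\geq1$, let $P\in\C(Y)[y]$ be squarefree, and let $a_0,\dots,a_r\in\C(Y)$. Let $\mathcal U\subset\C^\times$ be generated by finitely many algebraically independent numbers. Take $\lambda_j\in\mathcal U$, $R_j\in\C(z)^r$ and integers $s_j,m_j$, and put
\[
D_j=1-\lambda_jz^{s_j},\qquad F_j=a_0+R_j\cdot(a_1,\dots,a_r).
\]
Assume the following.
\begin{enumerate}
\item[(a)] The genus of $Y$, $(\deg_yP+2)h(P)$ and all $\deg a_i$ are at most $\nu\ell$.
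\item[(b)] $N_j\ell\leq s_j\leq m_j\leq c_1N_j\ell$ and $R_{j+1}\equiv R_j\bmod z^{m_j}$. Each entry of $D_jR_j$ is a sum of at most $c_1N_j$ terms $\pm\lambda z^k$ with $\lambda\in\mathcal U$ and $0\leq k\leq m_j$.
\item[(c)] $\sum_{z(x)=0}\bigl((1+\eps)m_j\ord_xz-\ct_x(F_j)\bigr)^+\leq\nu\ell$.
\end{enumerate}
Then $F_j=F_{j+1}$ for some $j$.
\end{proposition}

\begin{proof}
Suppose that $F_j\neq F_{j+1}$ for all $j$. We may adjoin $0$ and $1$ to the roots of $P$. Constants $C$ depend only on $r$ and $c_1$. We take $L=5^{r+1}L_0$, where $L_0\geq2$ is chosen in Step 5, and $J_0$ is chosen last.

\emph{Step 1. Three ranges of indices.}
For an interval $I$ of indices, let $\mathcal V(I)$ be the $\C(z)$-span of the $R_j-R_{j'}$ with $j,j'\in I$. Cut the whole range into five equal parts. If one part has a smaller span, pass to it and repeat. After fewer than $r$ repetitions we reach an interval whose five parts all have the same span as the interval itself. Let $I_0,I_1,I_2$ be the first, third and fifth parts, and put
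\[
K_i=N_{\max I_i},\qquad j_0=\max I_0,\qquad q=F_{j_0},\qquad\Lambda=\lceil K_0\ell\rceil.
\]
Choose a basis of the span among the rows $D_jD_{j+1}(R_{j+1}-R_j)$ with $j,j+1\in I_i$. Let $B_i$ be its matrix and $\Delta_i$ a nonzero maximal minor.

Each $\Delta_i$ is an integer Laurent polynomial in $z$ and the generators of $\mathcal U$, of length at most $K_i^C$. Its Mahler measure is at least $1$, so the mean of $\log^+|1/\Delta_i|$ over the unit torus is at most $C\log K_i$. The proposition is invariant under automorphisms of $\C$. We may therefore move the generators to any algebraically independent point of the torus. We do this so that the three means over $|z|=1$ are at most $C\log K_i$. Now all elements of $\mathcal U$ have modulus $1$.

Let $\alpha_1,\alpha_2,\dots$ be the entries of $B_0a/(\Delta_0D_{j_0})$. They are nonzero. They and $q$ have degree at most $C\nu\Lambda$. Cramer's rule gives three kinds of identities, with coefficients in $\C[z]$.
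\begin{enumerate}
\item[(i)] For $j\in I_1\cup I_2$, $D_j(F_j-q)$ is a combination of the $\alpha_\mu$, with coefficients of length at most $N_j^C$ and degree at most $m_j+C\Lambda$.
\item[(ii)] For $j,j+1\in I_2$, $D_jD_{j+1}(F_{j+1}-F_j)$ is a combination of the $\alpha_\mu$, with coefficients of length at most $K_2^C$ that are divisible by $z^{m_j}$.
\item[(iii)] For $i=1,2$, $\Delta_i\Delta_0D_{j_0}\alpha_\mu$ is a combination of the $F_{j+1}-F_j$ with $j,j+1\in I_i$, with coefficients of length at most $K_i^C$.
\end{enumerate}

\emph{Step 2. A global estimate.}
Let $\Sigma$ consist of the support of $\mathfrak d$, the zeros, poles and critical points of $z$, the points with $z^\Lambda=1$, the poles of $q$ and the $a_i$, the zeros and poles of the $\alpha_\mu$, and the points where a nonconstant ratio $\alpha_\mu/\alpha_{\mu'}$ equals $1$. By the Riemann--Hurwitz and Gauss--Bonnet formulas, $|\Sigma|$ and the area of $Y^\circ$ are at most $C\nu\Lambda$. Put
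\[
M=\max_\mu\max\bigl(\log|\alpha_\mu|,\ \sigma_q,\ \sigma_{q+\alpha_\mu}\bigr).
\]
By Lemma \ref{L4}, the negative part of $dd^cM$ has mass at most $C\nu\Lambda$. So has the positive part, since $Y$ is compact.

At a point of $Y^\circ$, let $\alpha$ be an $\alpha_\mu$ of largest modulus. Use the fibre coordinate $w=(y-q)/\alpha$, and put $G_j=(F_j-q)/\alpha$. Given a motion, let $v(w)$ be the differential, in this coordinate, of the leaf through $w$. Then $dF_j-d\gamma=\alpha\,(dG_j-v(G_j))$. For $t=(w-w_0)/(w_1-w_0)$, \eqref{schwarz} gives
\begin{equation}\label{interp}
|v(w)-(1-t)v(w_0)-tv(w_1)|\leq C|w-w_0|\bigl(1+\bigl|\log|t|\bigr|\bigr)\rho.
\end{equation}
In particular,
\begin{equation}\label{growth}
|v(w)|\leq C(1+|w|)\bigl(|v(0)|+|v(1)|+\rho\log(2+|w|)\bigr).
\end{equation}

Let $j\in I_1\cup I_2$ and $e^{-1/\Lambda}\leq|z|\leq1$. By \eqref{schwarz} we have $\Lambda|dz|\leq C\rho$ and $|d(\alpha_\mu/\alpha)|\leq C\rho$. So (i) gives $|D_jG_j|\leq N_j^C$ and $|D_j^2\,dG_j|\leq N_j^C\rho$. With \eqref{growth}, this yields
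\begin{equation}\label{boundary}
\sigma_{F_j}+2\log|D_j|\leq M+C\log N_j.
\end{equation}
On $\Omega=\{|z|<1\}\subset Y$ consider
\[
W_j=\sigma_{F_j}+2\log|D_j|-M-(1+\eps)m_j\log|z|.
\]
By Lemma \ref{L4} and (c), the negative part of $dd^cW_j$ has mass at most $C\nu\Lambda$. Let $\mathcal G_j\geq0$ be its Green potential on $\Omega$. The maximum principle and \eqref{boundary} give
\begin{equation}\label{green}
W_j\leq C\log N_j+\mathcal G_j\quad\text{almost everywhere}.
\end{equation}
Summing the Green function of $\Omega$ over a fibre of $z$ gives the Green function of the unit disc. Therefore
\begin{equation}\label{mean}
\int_{|z|=t}\mathcal G_j\,d\arg z\leq C\nu\Lambda\log(1/t)\qquad(0<t<1).
\end{equation}

\emph{Step 3. Choice of a small disc.}
Choose $x\in Y$ with $|z(x)|=1$ at random, with law $d\arg z/(2\pi\nu)$. Define $\zeta$ near $x$ by $z=z(x)\exp(\eta\zeta/\Lambda)$. Call $x$ \emph{good} if $\zeta$ is a coordinate on a disc $|\zeta|<4$ inside $Y^\circ$. If $x$ is not good, some radius lifts to a path from $x$ to $\Sigma$. A point of $\Sigma$ of ramification index $e$ accounts in this way for probability at most $Ce\eta/(\nu\Lambda)$. So we can fix a constant $\eta<1/4$ such that $x$ is good with probability at least $1/2$.

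By Fubini's theorem and \eqref{mean}, the integrals
\[
\int_{|\zeta|<3}\log\frac3{|\zeta|}\,|dd^cM|\qquad\text{and}\qquad\int_{|\zeta|<3,\ \re\zeta<0}\mathcal G_j\,d\mathrm{Area}(\zeta)
\]
have mean at most $C$ over the good $x$. So has $\log^+|1/D_j(x)|$. There are $L\leq\log N_J$ indices. By Markov's inequality we can fix a good $x$ where the first integral is at most $C$, the second is at most $C\log N_j$ for each $j$, $|D_j(x)|\geq N_j^{-C}$, and $|\Delta_i(x)|\geq K_i^{-C}$.

We now work in this disc, with the $\alpha$ chosen at its centre, and $v$ denotes the derivative of a leaf with respect to $\zeta$. On $|\zeta|\leq3$ we have $\rho\asymp|d\zeta|$, and the $\alpha_\mu/\alpha$ and their derivatives are bounded, by Schottky's theorem. So $M_0=M-\log|\alpha|\geq0$ satisfies
\[
e^{M_0}\asymp1+\sup\bigl(|v(0)|+|v(1)|\bigr),
\]
the supremum being over all motions. Its Laplacian is at least $-C$. Let $H\geq0$ be the harmonic extension of $M_0$ from $|\zeta|=3$. By Jensen's formula and Harnack's inequality,
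\begin{equation}\label{harnack}
M_0\leq H+C,\qquad M_0(0)\geq H(0)-C,\qquad\tfrac15H(0)\leq H\leq5H(0)\ \text{ on }|\zeta|\leq2.
\end{equation}

For $j\in I_1\cup I_2$ put $\kappa_j=\eta m_j/\Lambda$ and $E_j=\max(1,e^{\kappa_j\re\zeta})$. If $J_0$ is large, then $N_j^{1/2}\leq\kappa_j\leq c_1N_j$ and $\log K_2\leq\kappa_j^{1/2}$. By (i),
\begin{equation}\label{size}
|D_jG_j|\leq N_j^CE_j,\qquad|D_j^2G_j'|\leq N_j^C(1+|D_j|)E_j.
\end{equation}
By (iii), each of $I_1,I_2$ contains a pair $j,j+1$ with
\begin{equation}\label{apart}
|G_{j+1}(0)-G_j(0)|\geq K_i^{-C}\qquad(j,j+1\in I_i).
\end{equation}
Finally, for every motion,
\begin{equation}\label{inside}
|D_j|^2\,|G_j'-v(G_j)|\leq N_j^Ce^{H+(1+\eps)\kappa_j\re\zeta}\qquad(|\zeta|\leq2,\ \re\zeta\leq0).
\end{equation}
Indeed, consider the function equal to $(W_j+M_0-H-C\log N_j)^+$ for $\re\zeta<0$ and to $0$ elsewhere. By Lemma \ref{L4} and \eqref{boundary}, its Laplacian is at least $-C$ on $|\zeta|<3$. By \eqref{green}, its integral is at most $C\log N_j$. The submean inequality gives \eqref{inside}.

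\emph{Step 4. We have $H(0)<5A\log K_1$ for a constant $A=A(r,c_1)$.}
Suppose not, and write $K=K_1$. The constants $C$ in this step do not depend on $A$. Let $j\in I_1$. On the set where $|\zeta|\leq1$ and $|D_j|\geq K^{-A}$ we have $1/|D_j|\leq e^H$. So \eqref{size} and \eqref{growth} give there
\[
|D_j|\,|G_j'-v(G_j)|\leq K^Ce^HE_j.
\]
On this set put
\[
\varphi=\sigma_{F_j}-\log|\alpha|-H+(1+\tfrac\eps4)\log|D_j|-(1+\tfrac\eps2)\kappa_j\re\zeta.
\]
Use the last bound when $\kappa_j\re\zeta\geq-1$. Otherwise $|D_j|\geq1/C$, and we use \eqref{inside}. We obtain
\[
\varphi\leq C\log K-\tfrac\eps4\kappa_j|\re\zeta|.
\]
Where $|D_j|=K^{-A}$ we have $\kappa_j|\re\zeta|\leq1$, and hence $\varphi\leq(C-\eps A/4)\log K$.

The harmonic function $(1+\re(\zeta^2))/2$ is at most $1$ in the unit disc and at most $|\re\zeta|$ on its boundary. Also $A\log K\leq\kappa_j$ if $J_0$ is large. Therefore
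\[
\varphi+\tfrac{\eps A}{8}\bigl(1+\re(\zeta^2)\bigr)\log K\leq C\log K
\]
on the boundary of our set. The left side has Laplacian at least $-C$, so the same bound holds at $\zeta=0$, which lies in the set if $A$ is large. Since $|G_j'(0)|\leq K^C$ and $e^{H(0)}\geq K^A$, it follows that
\[
|v(G_j(0))|\leq K^{C-\eps A/8}e^{H(0)}
\]
at $\zeta=0$, for every motion and every $j\in I_1$. Take for $w_0,w_1$ in \eqref{interp} the two values in \eqref{apart}, which have modulus at most $K^C$. We get a bound of the same form for $v(0)$ and $v(1)$, and hence for $e^{M_0(0)}$. For large $A$ this contradicts \eqref{harnack}.

\emph{Step 5. Conclusion.}
Choose $L_0$ with $2^{L_0}\geq100A$. Let $j\in I_2$ and $\kappa=\kappa_j$. By Step 4,
\[
e^H\leq K_1^{25A}\leq N_j^{1/4}\leq\kappa^{1/2}\qquad(|\zeta|\leq2).
\]
Fix one motion and a small constant $\delta>0$. Let $\gamma_j$ be the leaf, in the coordinate $w$, with $\gamma_j(-\delta)=G_j(-\delta)$. By \eqref{growth} and Gronwall's lemma, $\log(2+|\gamma_j|)\leq C\kappa^{1/2}$ on $|\zeta|\leq1$.

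At a given $\zeta$, choose $w_*\in\{0,1\}$ with $|\gamma_j-w_*|\geq1/2$. Use \eqref{interp} to compare the difference quotients of $v$ on the pairs $(0,1)$, $(w_*,\gamma_j)$ and $(\gamma_j,w)$. This gives
\begin{equation}\label{lip}
|v(w)-v(\gamma_j)|\leq C|w-\gamma_j|\bigl(\kappa^{1/2}+\bigl|\log|w-\gamma_j|\bigr|\bigr).
\end{equation}
For $\kappa\re\zeta\leq-1$, \eqref{inside} bounds $|G_j'-v(G_j)|$ by $\Psi=N_j^Ce^{(1+\eps)\kappa\re\zeta}$. We claim that $|G_j-\gamma_j|\leq\Psi$ at all such points with $|\zeta|\leq\delta/2$. Follow the segment from $-\delta$ to $\zeta$. Along it the derivative of $\Psi$ is at least $\kappa\Psi/2$. At a first point where $|G_j-\gamma_j|=\Psi$, the derivative of $|G_j-\gamma_j|$ would be at most $C(\kappa^{1/2}+\delta\kappa)\Psi$, by \eqref{lip}. For small $\delta$ this is impossible, which proves the claim.

The function $D_j(G_j-\gamma_j)$ is holomorphic. By the claim and \eqref{size},
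\[
\log|D_j(G_j-\gamma_j)|-(1+\tfrac\eps2)\kappa\re\zeta\leq C\kappa^{1/2}-\tfrac\eps2\kappa|\re\zeta|\qquad(|\zeta|\leq\delta/2).
\]
Averaging over $|\zeta|=\delta/2$, we get $|G_j(0)-\gamma_j(0)|\leq e^{-\kappa_j/C}$.

Now let $j,j+1\in I_2$. By (ii), $|\gamma_{j+1}-\gamma_j|\leq K_2^Ce^{-\delta\kappa_j}$ at $-\delta$. Apply \eqref{lip} and Gronwall's lemma to the logarithm of this difference. We find $|\gamma_{j+1}(0)-\gamma_j(0)|\leq e^{-\kappa_j/C}$. Hence $|G_{j+1}(0)-G_j(0)|\leq3e^{-\kappa_j/C}$. As $\log K_2\leq\kappa_j^{1/2}$, this contradicts \eqref{apart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By factoring, it suffices to prove that $\ord_0P(z,f)=O(m)$ for irreducible $P$ with $\deg_yP\geq1$, where $m=(1+\deg_zP)\deg_yP$. Take $Y=\mathbb P^1$ and $\mathcal U=\{1\}$, and apply Lemma \ref{L1} with $n\in[m,2m)$. Then (a) holds with $\ell=C(c)m$, and we may assume that $\ell\geq\max(n,\deg\mathfrak d)$.

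Lemma \ref{L2} with $t_j=\lceil N_j\ell\rceil$ gives words $\by_j$ and integers $s_j,m_j$. The vectors $R_j=R(\by_j)$ satisfy (b) with $c_1=c_1(c)\geq3c+2$, and $F_j=\by_j(z)$. If $J$ is large in terms of $f$, then $F_j\neq F_{j+1}$, because $\deg F_j\leq m_j$ and $\ord_0(f-F_{j+1})\geq m_{j+1}$. If $\ord_0P(z,f)\geq m_j+t_j$ for all $j$, then the same holds for $P(z,F_j)$, and Lemma \ref{L3} gives (c). This contradicts Proposition \ref{P1}. So $\ord_0P(z,f)\leq2c_1N_{J+L}\ell=O(m)$.
\end{proof}

\section{Algebraic approximation}

In this section we turn a sequence of very good algebraic approximations of $\xi_{\bu,b}$ into an algebraic function as in Proposition \ref{P1}. We need three lemmas.

Let $B$ run through a sequence of positive numbers tending to infinity. Fix a nonprincipal ultrafilter on its indices; limits and equalities are taken along it. Let $\mathbb K$ be the field of sequences of rationals whose numerators and denominators are $b^{O(B)}$. The \emph{height} of $x\in\mathbb K$ is $\lim B^{-1}\log_bH(x)$, where $H$ is the usual height. For any sequence of complex numbers put $\val x=-\lim B^{-1}\log_b|x|$. The elements of height $0$ form a subfield $\Bbbk$, on which $\val$ is trivial.

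A \emph{term} is an element $xb^{-k}$ with $x\in\Bbbk^\times$ and $k=O(B)$ a sequence of integers. Its \emph{weight} is $\lim k/B$, which equals its valuation. Let $\cR$ be the ring of finite sums of terms and $\mathbb F$ its fraction field. Each element of $\cR$ is uniquely a sum of terms of distinct weights. We write $\cR I$ for the set of elements whose weights lie in the interval $I$.

\begin{lemma}\label{L5}
Let $\psi_{ij}\in\cR$ for $1\leq i\leq m$ and $1\leq j\leq m'$. Let $I,I'$ be bounded intervals with $m|I|>m'|I'|$. There are $Q_i\in\cR I$, not all zero, such that none of the sums $\sum_iQ_i\psi_{ij}$ has a term of weight in $I'$.
\end{lemma}

\begin{proof}
The weights of the $\psi_{ij}$ lie in a group $\Z g_1\oplus\dots\oplus\Z g_t$, where $g_1>0$ can be taken arbitrarily small. Allow in $Q_i$ the weights $\sum e_kg_k\in I$ with $|e_2|,\dots,|e_t|\leq E$. We get a linear system over $\Bbbk$ with at least $m(|I|/g_1-1)(2E+1)^{t-1}$ unknowns and at most $m'(|I'|/g_1+1)(2E+O(1))^{t-1}$ equations. Take $g_1$ small and then $E$ large.
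\end{proof}

\begin{lemma}\label{L6}
Let $x_1,\dots,x_m\in\mathbb K$ satisfy $\val x_i\geq0$ and have a common denominator of height at most $\tau$, where $\tau>0$. Their linear relations over $\mathbb F$ are spanned by relations with coefficients in $\cR[0,2m\tau]$.
\end{lemma}

\begin{proof}
It suffices to treat a minimal dependent subset. Its relation $\sum Q_ix_i=0$ is unique up to a factor. Assume that $\val Q_1$ is least. The geometric series gives $\psi_i\in\cR[0,\infty)$ with $\val(Q_i/Q_1-\psi_i)>(2m+2)\tau$. By Lemma \ref{L5} there is a nonzero $q_1\in\cR[0,2m\tau]$ such that no $q_1\psi_i$ with $i\geq2$ has a weight in $(2m\tau,(2m+2)\tau]$. Let $q_i$ be the part of $q_1\psi_i$ of weight at most $2m\tau$. Then $\sum q_ix_i$ has valuation greater than $(2m+2)\tau$ and a denominator of height at most $(2m+1)\tau$. So it is zero.
\end{proof}

\begin{lemma}\label{L7}
Consider polynomials in $\C[z,X_1,\dots,X_t]$ of degree at most $m\geq1$ in $z$ and at most $e\geq1$ in $X$, and a polynomial $\Theta\in\C(z)[X]$. Suppose that they have a common zero with $\Theta\neq0$ in some extension of $\C(z)$. Then they have such a zero in a finite extension $\C(Y)$, where the genus of $Y$ and the degrees of the coordinates are at most $C(e,t)m$.
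\end{lemma}

\begin{proof}
After adding general affine linear equations with constant coefficients, we have an isolated zero with $\Theta\neq0$. It remains isolated for $t$ general linear combinations of the equations. It thus defines a curve which is a component of the intersection of $t$ hypersurfaces of bidegree $(m,e)$ in $\mathbb P^1\times\mathbb P^t$. Let $Y$ be its normalization. By B\'ezout's theorem, $z$ has degree at most $e^t$ on $Y$, and linear forms in $X$ have degree at most $te^{t-1}m$. A general linear form and $z$ generate $\C(Y)$, so the genus is at most the product of these two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
An eventually periodic word has finitely many continuous eigenvalues. So $\xi=\xi_{\bu,b}$ is irrational, and it is transcendental by \cite{AB07}. Assume that it is not a Liouville number.

We apply Proposition \ref{P1} with $r=2c$. We take $c_2$ large in terms of $c$, then $c_1$ large in terms of $c$ and $c_2$, and then $J\geq J_0$ with $N_J>(3c+3)(w_1(\xi)+2)$. Let $d\geq1$ and
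\[
T=(6c+6)c_2N_{J+L}\,d.
\]
We show that Koksma's exponent satisfies $w_d^*(\xi)\leq T$. This suffices, since $w_d\leq w_d^*+d-1$ (see \cite{Bu04}). Suppose not. Then there is a sequence of algebraic numbers $\beta$ of degree at most $d$ with
\[
H(\beta)=b^B\to\infty,\qquad\val(\xi-\beta)\geq T.
\]

\emph{Step 1. Two decompositions.}
Let $\sigma>0$ be small in terms of $c$ and $d$. Apply Lemma \ref{L1} at a coarse scale $n$ with $d\leq\lim n/B\leq2d$, and at a fine scale $n'$ with $\sigma\leq\lim n'/B\leq2\sigma$. Evaluate at $z=1/b$. The coarse scale gives $a_0,\dots,a_r\in\mathbb K$. The fine scale gives $A=(A_0,\dots,A_r)$, with $\val A_i\geq0$ and a common denominator of height at most $C(c)\sigma$.

Let $\phi_i\in\cR[0,T]$ be the sum of $b^{-k}$ over the occurrences $k<TB$ in $\bu$ of the $i$-th fine marked word. There are boundedly many of them. With variables $X=(X_0,\dots,X_r)$, put
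\[
\Phi(X)=X_0+\sum_{i=1}^r\phi_iX_i,\qquad\text{so that}\quad\val(\xi-\Phi(A))\geq T.
\]

The words that define the $a_i$ are $n'$-admissible. For $i\geq1$ the two words have the same first $n'$ letters, and for $i=0$ the word begins like $\bu$. By Lemma \ref{L1}, $a_i=\mathcal L_i(A)$ for a linear form $\mathcal L_i$ whose coefficients are quotients of elements of $\cR[0,C(c)d]$.

For $J\leq j<J+L$, apply Lemma \ref{L2} with $t_j=\lceil2c_2N_jdB\rceil$. We get words $\by_j$ and sequences of integers $s_j^*,m_j^*$. Let $R_j,R_j'\in\mathbb F^r$ be the values at $1/b$ of $R(\by_j)$ at the coarse and the fine scale. Then
\begin{equation}\label{two}
\mathcal L_0+R_j\cdot(\mathcal L_1,\dots,\mathcal L_r)=X_0+R_j'\cdot(X_1,\dots,X_r)
\end{equation}
holds at $X=A$, both sides being $\by_j(1/b)$. Since $\by_j$ and $\bu$ share $m_j^*+t_j$ letters,
\begin{equation}\label{close}
\val(R'_{ji}-\phi_i)\geq\lim\,(m_j^*+t_j/2)/B.
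\end{equation}
The rational $\by_j(1/b)$ has denominator at most $b^{m_j^*}$, while $|\xi-\by_{j+1}(1/b)|\leq b^{-m_{j+1}^*}$. By the choice of $J$, we have $\by_j(1/b)\neq\by_{j+1}(1/b)$.

\emph{Step 2. An auxiliary polynomial.}
Choose $d_1=d_1(c,d)$ with
\[
4(4d+1)\binom{d_1+r+1}{r+1}>10d\binom{d_1+4d+r+1}{r+1}.
\]
By Lemma \ref{L5} there is a nonzero $P_1(X,y)$, with coefficients in $\cR[0,4]$, $\deg_XP_1\leq d_1$ and $\deg_yP_1\leq4d$, such that all coefficients of $P_1(X,\Phi(X))$ have valuation at least $10d$.

Let $P_2=\partial_X^\mu P_1$ be a derivative of least total order with $P_2(A,y)\neq0$. The derivatives of lower order vanish at $A$ identically in $y$. By the chain rule, $P_2(A,\Phi(A))$ is therefore the value at $A$ of $\partial_X^\mu\bigl(P_1(X,\Phi(X))\bigr)$. Hence $\val P_2(A,\beta)\geq10d$.

For small $\sigma$, a multiplier of height at most $5$ turns $P_2(A,y)$ into an integer polynomial of height at most $5$. Its value at $\beta$ has valuation at least $10d-5$. By Liouville's inequality, a nonzero value would have valuation at most $5(d-1)+4d$. So $P_2(A,\beta)=0$.

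Remove from $P_2$ the leading coefficients in $y$ that vanish at $A$. The squarefree part of $P_2(A,y)$ is, up to a factor, the polynomial $U\neq0$ of least degree such that $P_2(A,y)$ divides $U\partial_yP_2(A,y)$. By Cramer's rule we can write it as $P(A,y)$, where $P(X,y)$ has the same degree in $y$, coefficients in $\cR[0,32d]$, and $\deg_XP\leq8dd_1$. Since $P(A,\beta)=0$, we have $\val P(A,\Phi(A))\geq T$.

Write $P(X,\Phi(X))=S_0(X)+S_1(X)$, where $S_0$ collects the terms of weight less than $T$, and put $A_{r+1}=b^{\lfloor TB\rfloor}S_0(A)$. Then $\val A_{r+1}\geq0$, and $A_{r+1}$ has a denominator of height at most $C(c,d)\sigma$. The point $(A,A_{r+1})$ satisfies
\begin{equation}\label{carry}
P(X,\Phi(X))=b^{-\lfloor TB\rfloor}X_{r+1}+S_1(X).
\end{equation}

\emph{Step 3. Passage to a curve.}
Consider the relations \eqref{two} and \eqref{carry}, and the vanishing of the pseudo-remainder of $P_2$ on division by $P$. Their degrees in $X_0,\dots,X_{r+1}$ are at most some $d_2=d_2(c,d)\geq8dd_1+4d$. Apply Lemma \ref{L6} to the monomials of degree at most $d_2$ in $A_0,\dots,A_{r+1}$. Our relations are $\mathbb F$-linear combinations of finitely many relations of degree at most $d_2$ with coefficients in $\cR[0,C(c,d)\sigma]$. Call these the \emph{short} relations.

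Let $\Theta$ be the product of the leading coefficient of $P_2$, the resultant of $P$ and $\partial_yP$, and the forms $(R'_{j+1}-R'_j)\cdot(X_1,\dots,X_r)$. Then $\Theta(A)\neq0$.

Only finitely many terms have appeared. Their weights lie in a group $\bigoplus\Z g_k$. Choose terms $x_k$ of weight $g_k$; they are algebraically independent over $\Bbbk$. All our terms lie in $\Bbbk_0(x_1,x_2,\dots)$ for a finitely generated field $\Bbbk_0\subset\Bbbk$. Identify $\Bbbk_0(x_1,x_2,\dots)$ with a subfield of $\C$. For a large integer $Q$, the substitution
\[
x_k\longmapsto x_kz^{\lfloor Qg_k\rfloor}
\]
embeds it in $\C(z)$. It multiplies each of our terms by a power of $z$. For a term of weight $g$ the exponent is $Qg+O(1)$ as $Q\to\infty$. This exponent is additive in $g$, and for large $Q$ it is increasing on the finitely many weights concerned.

We keep the same letters for the images. The short relations now have degree at most $C(c,d)\sigma Q$ in $z$, and they still have a common zero with $\Theta\neq0$. If $\sigma$ is small enough, Lemma \ref{L7} gives a curve $Y$ of genus at most $Q$ and such a zero $X_0,\dots,X_{r+1}\in\C(Y)$ with
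\[
(d_2+4d)\sum_i\deg X_i\leq Q.
\]
Evaluate $P,P_2,\Phi$ and the $\mathcal L_i$ at this zero, and now write $a_i$ for the value of $\mathcal L_i$. Let $F_j$ be the common value of the two sides of \eqref{two}. Then $P$ is squarefree, it divides $P_2\neq0$, and $F_j\neq F_{j+1}$.

\emph{Step 4. The hypotheses of Proposition \ref{P1}.}
Let $\nu=\deg z$ and $\ell=c_2dQ$. Let $s_j$ and $m_j$ be the exponents of $z$ attached to $b^{-s_j^*}$ and $b^{-m_j^*}$, and let $\lambda_j=b^{-s_j^*}\in\C$. We have $h(P)\leq h(P_2)\leq6\nu Q$, $\deg_yP\leq4d$ and $\deg a_i\leq C(c)d\nu Q$. This gives (a).

Let $z(x)=0$, and let $\pi_x\geq0$ be the largest order of a pole of the $X_i$ at $x$. By \eqref{close} and \eqref{carry},
\[
\ord_x(F_j-\Phi)\geq(1+\eps)m_j\ord_xz-\pi_x,\qquad\ord_xP(\Phi)\geq(1+\eps)m_j\ord_xz-d_2\pi_x.
\]
Lemma \ref{L3}, applied to $\Phi$, then gives
\[
(1+\eps)m_j\ord_xz-\ct_x(F_j)\leq(d_2+4d)\pi_x+o_x(P)^++\mathfrak d_x.
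\]
The sum of the $o_x(P)^+$ is at most the degree of a nonzero coefficient of $P$, hence at most $34d\nu Q$. Also $\deg\mathfrak d\leq48d\nu Q$. So (c) holds if $c_2\geq83$.

Lemma \ref{L2} gives all of (b) except the condition on $\mathcal U$. The coefficients in the $i$-th entry of $D_jR_j$ are $b^{-k}$ and $-b^{-k-s_j^*}$, where the $i$-th coarse marked word occurs at $k$. If there are any, choose one such position $k_i$. Multiply $a_i$ by the constant $b^{-k_i}$ and divide the $i$-th entries of all $R_j$ by it. Now all coefficients and all $\lambda_j$ lie, up to sign, in
\[
\mathcal U=\{b^{-\gamma}:\gamma\in\Gamma\},
\]
where $\Gamma$ is generated by the finitely many sequences $k-k_i$ and $s_j^*$.

Each generator of $\Gamma$ is a difference of two positions of a factor whose length tends to infinity. So $\lim\|\gamma\theta\|=0$ for every $\gamma\in\Gamma$ and every continuous eigenvalue $\theta$. If $\gamma$ is bounded, it is a constant integer which annihilates infinitely many $\theta\in\mathbb R/\Z$, and hence $\gamma=0$. Thus the ratio of two distinct elements of $\mathcal U$, viewed as a sequence of rationals, tends to $0$ or to $\infty$. It follows that they are linearly independent over $\mathbb Q$. A basis of $\Gamma$ therefore gives algebraically independent generators of $\mathcal U$. Proposition \ref{P1} now yields $F_j=F_{j+1}$ for some $j$, a contradiction.
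\end{proof}

\end{document}
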